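\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Tightness of stationary distributions and the rate of diffusion approximation for flexible-server systems on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a service system with any number of customer types and large server pools, where the allowed activities form a tree and customers do not abandon. The load is of order $n$ and the capacity exceeds it by $b\sqrt n$; a fixed $b>0$ gives the Halfin-Whitt regime.

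We prove tightness of the diffusion-scaled stationary distributions, with exponential moments, under the Leaf Activity Priority (LAP) discipline on every tree, with or without preemption. Their Wasserstein distance to the stationary distribution of a diffusion lies between $c/\sqrt n$ and $C(1+b^{-2})/\sqrt n$, for all margins $b\sqrt n$ from a large constant up to order $n$. On trees with at most one non-leaf pool, such as the $N$-system, tightness holds under every non-preemptive non-idling discipline. Both statements have converses: no other preemptive priority order gives tightness, and on every other tree some non-preemptive non-idling discipline fails to give it, for suitable parameters. The proofs use Lyapunov functions built recursively from the leaves of the tree.
\end{abstract}

\section{Introduction}

We study service systems with several customer types and several large server pools, in which the allowed activities (type-pool pairs) form a tree. The arrival rates and pool sizes are of order $n$, and the capacity exceeds the load by a margin $b\sqrt n$. The case of fixed $b>0$ is the Halfin-Whitt regime \cite{HW}. A diffusion limit on finite time intervals describes the steady state only if the stationary distributions, centered and scaled by $n^{-1/2}$, are {\em tight}. This cannot be taken for granted: Stolyar and Yudovina \cite{SY13} found a system in which tightness fails under a natural load balancing rule.

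For a single pool, Gamarnik and Stolyar \cite{GS} proved tightness under all non-idling disciplines. Stolyar \cite{St-N} proved a uniform first moment bound for the $N$-system, and for a generalization with two types and one flexible pool, under one preemptive priority discipline. That discipline is a preemptive instance of {\em Leaf Activity Priority} (LAP), which was introduced for arbitrary trees, in non-preemptive form, in \cite{SY12}. LAP needs no knowledge of the arrival or service rates. As pointed out in \cite{St-N}, the key estimate of that paper does not cover LAP in general. The tightness results for LAP on general trees \cite{SY12,St-LAP} require a margin of order $n$.

The strongest later results that we know of are due to Hmedi, Arapostathis and Pang. In \cite{HAP1} they prove exponential ergodicity and uniform exponential tails when the tree has a single non-leaf pool, or when the service rates depend on the customer type only. This is done for all policies that minimize the total number of idle servers at all times, a requirement that in general needs preemption. In \cite{HAP2} they show that on every tree tightness can be achieved by certain preemptive policies built from the system parameters. Neither paper covers LAP on general trees, or non-preemptive disciplines.

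\subsection{Paper contributions}

Theorem~\ref{th-main} gives positive recurrence and a uniform exponential moment bound on every tree, for a class of disciplines that we call {\em admissible}. The class contains LAP, with or without preemption. If the tree has at most one non-leaf pool, it contains every non-preemptive non-idling discipline. The main theorem of \cite{St-N} is a special case.

For LAP we obtain more. Theorem~\ref{th-lap} shows that, except at one type and one pool, the {\em unscaled} queue lengths and numbers of idle servers have bounded exponential moments. Theorem~\ref{th-rate} shows that in the Halfin-Whitt regime the error of the steady-state diffusion approximation is of exact order $n^{-1/2}$. These theorems hold for all margins between a constant and order $n$. In particular, they add a rate to the limit interchange results of \cite{St-N,St-LAP}, and they confirm the tightness of unscaled queues anticipated in \cite{St-LAP}.

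Theorem~\ref{th-converse} shows that the two structural hypotheses are necessary. The LAP orders are the only preemptive priority orders that give tightness. The trees with at most one non-leaf pool are the only ones on which tightness holds for all parameters and all non-preemptive non-idling disciplines.

Several ingredients come from earlier work. Alternating sums of queue lengths over subtrees are used for priority policies in dynamic matching models \cite{KQYY}, where the input rates are constant. Here servers become free at state-dependent rates, and controlling these rates is a large part of the proof. Estimating the shortage of customers separately from the workload goes back to \cite{GS}; see also \cite{HAP1}. Lemma~\ref{lem-moments} is a drift criterion in the style of Hajek \cite{Hajek}. The triangular form of the limiting drift appears in \cite{AP}. The generator comparison behind Theorem~\ref{th-rate} follows Gurvich \cite{Gur} and Braverman and Dai \cite{BD}, and error bounds uniform in the load were obtained for the one-dimensional Erlang models in \cite{BDF}.

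\subsection{Layout of the rest of the paper}

Section~\ref{sec-intuition} explains the approach informally. Section~\ref{sec-model} defines the model and states the results. Section~\ref{sec-criterion} contains two lemmas on general Markov chains. Theorem~\ref{th-main} is proved in Section~\ref{sec-main}, Theorems~\ref{th-lap} and~\ref{th-rate} in Section~\ref{sec-lap}, and Theorem~\ref{th-converse} in Section~\ref{sec-converse}. We close with a discussion in Section~\ref{sec-discussion}.

\subsection{Basic notation}

We write $|x|$ and $\|x\|$ for the Euclidean and $L_1$ norms, $\ee_i$ for the coordinate vectors, and $s(x)=\sum_i x_i$. For reals, $t\wedge t'$ is the minimum, and $t^+,t^-\ge0$ are the positive and negative parts. The indicator is $\one\{\cdot\}$. The argument $\infty$ refers to the stationary distribution of a process. The Wasserstein distance $d_W(\xi,\xi')$ is the supremum of $|\E h(\xi)-\E h(\xi')|$ over $1$-Lipschitz functions $h$.

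\section{The intuition for the Lyapunov function construction}
\label{sec-intuition}

This section is informal. Treat waiting customers and idle servers alike, as units waiting at vertices of the tree. Under LAP, a vertex $p$ uses the activity leading towards the root only when nothing waits at its children. While something does wait there, the whole nominal flow of that activity, which is of order $n$, is diverted to the children. Hence a suitable signed count $D_p$ of the units below $p$ has drift at most $-cn$, provided that the activities further down have roughly their nominal occupancies. A process with bounded jumps, jump rate $O(n)$ and drift $-cn$ stays $O(1)$.

The occupancies, in turn, are close to nominal if few units wait further down. We therefore alternate between the two statements while moving up from the leaves. Each step adds one term to a single Lyapunov function, which works on the entire state space.

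What remains is the workload. Its drift is minus the margin, plus a weighted count of idle servers. We cancel the idleness away from the root by adding functions that are quadratic up to scale $n$ and linear beyond it. The cost is a constant in the drift, so the margin only has to exceed a constant.

\section{The model and main results}
\label{sec-model}

\subsection{The system}

There are customer types $i\in\ci$ and server pools $j$. The activities $(ij)$ are the edges of a tree whose vertices are the types and the pools. Type $i$ customers arrive as a Poisson process of rate $\Lambda_i$, and pool $j$ has $B_j$ servers. Service in activity $(ij)$ is exponential with rate $\mu_{ij}>0$. The usual independence assumptions hold, and there is no abandonment. Let $\Psi_{ij}$ be the number of services in progress in $(ij)$, $Q_i$ the type $i$ queue length, $Z_j$ the number of idle servers in pool $j$, and $X_i=Q_i+\sum_j\Psi_{ij}$.

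Fix a {\em root activity} $(IJ)$. In the system with scaling parameter $n$,
\begin{equation}\label{eq-param}
\Lambda_i=\lambda_i n,\qquad \lambda_i=\sum_j\mu_{ij}\psi_{ij},\qquad
B_j=n\sum_i\psi_{ij}+\Delta\one\{j=J\},\qquad \Delta=b\sqrt n .
\end{equation}
The tree and the rates $\mu_{ij}$ are fixed. The numbers $\psi_{ij}$ and $b$ may depend on $n$, subject to
$$
\psi_*\le\psi_{ij}\le\psi^*,\qquad 0<\Delta\le\psi^* n,
$$
where $\psi_*,\psi^*>0$ are fixed. We center and scale by
$$
x_i=X_i-n\sum_j\psi_{ij},\qquad \hat X=x/\sqrt n .
$$
Placing the whole margin in pool $J$ is only a convention. Given $(\Lambda_i)$ and $(B_j)$, equations \eqref{eq-param} determine $(\psi_{ij})$ and $\Delta$ by successive elimination of leaves. Another choice of $J$ multiplies $\Delta$ by a constant and shifts each $n\psi_{ij}$ by $O(\Delta)$.

\subsection{Disciplines}

A {\em discipline} is a rule under which the system is an irreducible countable Markov chain that jumps only at arrivals and service completions. The state determines $(\Psi,Q)$, and finitely many states correspond to each value of $(\Psi,Q)$. It may thus record, for example, the order of the waiting customers. We always assume that the discipline is {\em non-idling}, that is, $Q_iZ_j=0$ for every activity $(ij)$. We also assume that a transition changes $(\Psi,Q,Z)$ by at most a fixed $\kappa$ in $L_1$ norm. Without preemption, $\kappa=3$ will do. In the examples below, the state space consists of the states reachable from the empty one.

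Removing the edge $(IJ)$ leaves two trees, rooted at $I$ and at $J$. For a vertex $p$, let $\cc(p)$ be the set of its children, $\cd(p)$ the set of its strict descendants, and $e(p)$ the activity joining it to its parent. We put $e(I)=e(J)=(IJ)$. Let $\ci_1=\cc(J)\cup\{I\}$ be the set of types served by pool $J$, and
$$
U_i=Q_i,\qquad U_j=Z_j,\qquad R_p=\sum_{k\in\cc(p)}U_k,\qquad Q^*=\sum_{i\in\ci_1}Q_i .
$$

\begin{definition}\label{def-disc}
A discipline {\em gives priority at} $p$ if no service starts in $e(p)$ at a transition after which $R_p>0$. It is a {\em LAP discipline} if it gives priority at every vertex. It is {\em admissible} if it gives priority at every vertex outside $\ci_1\cup\{J\}$ and, for each $i\in\ci_1$, no service starts in $(iJ)$ at a transition after which both $R_i>0$ and $Q^*>0$.
\end{definition}

Every LAP discipline is admissible. Here are the main examples. Call a total order on the activities a {\em leaf order} if each activity is last among those of its type or last among those of its pool. Take the overall last activity as the root. Moving outward from it, we see that the condition says exactly that $e(p)$ is last at $p$ for every $p$.

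(a) {\em Non-preemptive LAP} \cite{SY12}. An arriving customer, or a server that becomes free, uses the first available activity in a leaf order. A service in $e(p)$ then involves either a new unit at $p$ that found $R_p=0$, or a unit that was waiting at $p$, in which case $R_p=0$ by non-idling. So this is a LAP discipline.

(b) {\em Preemptive priority.} Given $X$, go through the activities in a fixed order, and assign to each as many of the remaining customers and servers as possible. Then $\Psi$ is a Lipschitz function of $X$, so $\kappa$ depends only on the tree. For a leaf order, $R_p>0$ implies $\Psi_{e(p)}=0$, and we have a LAP discipline. The discipline of \cite{St-N} is the case of the order $(11),(22),(12)$ in the $N$-system.

(c) {\em Any non-preemptive discipline, if all pools other than $J$ are leaves.} The vertices outside $\ci_1\cup\{J\}$ have no children. A service in $(iJ)$ involves either a customer who was waiting, and then $R_i=0$, or a server that was idle, and then $Q^*=0$. So the discipline is admissible.

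\subsection{Tightness}

A {\em universal constant} depends only on the tree, $(\mu_{ij})$, $\psi_*$, $\psi^*$ and $\kappa$. The letters $c,C$ denote positive universal constants that may change from line to line, and the constants in $O(\cdot)$ are universal.

\begin{thm}\label{th-main}
There are universal $n_0,\Delta_0,c,C$ such that the following holds for $n\ge n_0$ and $\Delta\ge\Delta_0$. Under any admissible discipline the system is positive recurrent, and
$$
\E\exp\Big(\frac{c\,\|\hat X(\infty)\|}{b+1/b}\Big)\le C .
$$
\end{thm}

\begin{thm}\label{th-lap}
Let $u=\sum_{i\ne I}Q_i+\sum_{j\ne J}Z_j$. There are universal $n_0,\Delta_0,c,C$ such that, for $n\ge n_0$ and $\Delta\ge\Delta_0$, under any LAP discipline in steady state,
$$
\E e^{cu}\le C,\qquad
\max_{(ij)}\E\exp\Big(\frac{c\,|\Psi_{ij}-\psi_{ij}n|}{\sqrt n}\Big)\le C,\qquad
\E\exp\Big(\frac{c\,\|\hat X\|}{1+1/b}\Big)\le C .
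$$
\end{thm}

Since $Q_I\le(s(x)-\Delta)^++u$, the mean of $Q_I$ is bounded as well when $\Delta$ is of order $n$. The condition $\Delta\ge\Delta_0$ cannot in general be replaced by $\Delta>0$; see Remark~\ref{rem-margin}.

\begin{thm}\label{th-converse}
Consider the Halfin-Whitt regime, in which $b$ and the $\psi_{ij}$ converge to positive finite limits.

(i) Under a preemptive priority discipline, the distributions of $\hat X(\infty)$ exist for large $n$ and are tight if and only if the order is a leaf order.

(ii) If the tree has at most one non-leaf pool, they exist for large $n$ and are tight under every non-preemptive discipline. For any other tree there are service rates and a non-preemptive discipline for which this fails whenever the limit of $b$ is small enough.
\end{thm}

\subsection{Limit interchange}

For $x\in\R^{\ci}$ and $s=s(x)$, let $(\varphi_{ij})$ be the unique solution of
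\begin{equation}\label{eq-varphi}
\sum_j\varphi_{ij}=x_i-(s-b)^+\one\{i=I\},\qquad \sum_i\varphi_{ij}=(s\wedge b)\one\{j=J\},
\end{equation}
and put $v_i(x)=-\sum_j\mu_{ij}\varphi_{ij}$. The field $v$ is Lipschitz with a universal constant, and $v(0)=0$. Let $Y$ solve
\begin{equation}\label{eq-sde}
dY_i=v_i(Y)\,dt+\sqrt{2\lambda_i}\,d\mathsf B_i,
\end{equation}
where the $\mathsf B_i$ are independent standard Brownian motions. By Lemma~\ref{lem-diffusion} below, $Y$ has a unique stationary distribution.

\begin{thm}\label{th-rate}
There are universal $n_0,\Delta_0,c,C$ such that, for $n\ge n_0$ and $\Delta\ge\Delta_0$, under any LAP discipline,
$$
\frac{c}{\sqrt n}\le d_W\big(\hat X(\infty),Y(\infty)\big)\le\frac{C(1+b^{-2})}{\sqrt n}.
$$
\end{thm}

\begin{cor}
Under a LAP discipline in the Halfin-Whitt regime, $\hat X(\infty)$ converges in distribution, with all moments, to the stationary distribution of \eqref{eq-sde} with the limiting parameters.
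\end{cor}

Indeed, the laws of $Y(\infty)$ are tight by Lemma~\ref{lem-diffusion}. Solutions of \eqref{eq-sde} depend continuously on the parameters, so every limit point is the stationary distribution of the limiting equation. Theorems~\ref{th-rate} and~\ref{th-lap} do the rest.

\section{Lyapunov function construction and a moment criterion}
\label{sec-criterion}

\subsection{Setting and assumptions}

In this section we consider any family of countable Markov chains, not necessarily irreducible. Each member has a parameter $n$, a generator $A$, and a given function $N\ge0$ of the state. From each state finitely many transitions are possible, with total rate at most $Cn$. By a function we mean a choice of a function of the state for each member. Constants are common to the family, and assertions need hold only for $n$ larger than such a constant.

A function $L$ is {\em regular} if every transition changes it by at most $C$, and $L\le C(1+N)$. Then $|AL|\le Cn$. For a vector $L$ of regular functions and $F$ with locally Lipschitz gradient, Taylor's formula gives
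\begin{equation}\label{eq-taylor}
AF(L)\le\nabla F(L)\cdot AL+Cn\sup_{|z-L|\le C}|F''(z)| .
\end{equation}
Fix a convex $C^2$ function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. Put $\chi_r(t)=r\chi(t/r)$. Then
$$
(t-2r)^+\le\chi_r(t)\le t^+,\qquad 0\le\chi_r'\le1,\qquad 0\le\chi_r''\le C/r .
$$

\subsection{Recursive construction}

\begin{definition}
A regular function $\Phi\ge0$ is {\em fast} if $A\Phi\le-cn$ whenever $\Phi\ge C$. A function $g$ is {\em collapsed} if $g\le C(1+\Phi)$ for some fast $\Phi$. It is {\em negligible} if $g-\epsilon n$ is collapsed for every fixed $\epsilon>0$ (with constants depending on $\epsilon$).
\end{definition}

These are upper bounds only. A collapsed function is negligible.

\begin{lem}\label{lem-extend}
(i) Let $g$ be collapsed and $L$ regular. Suppose there is $c>0$ such that, for each constant $\ell$, there is a constant $\ell'$ for which $AL\le-cn$ in all states with $g\le\ell$ and $L\ge\ell'$. Then $L$ is collapsed.

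(ii) Sums, positive multiples and positive parts of collapsed functions are collapsed. The same holds for negligible functions.

(iii) Let $g\ge0$ be negligible and $L$ regular. If $AL\le-c(L\wedge n)+Cg$ whenever $L>C(1+g)$, then $L$ is negligible.
\end{lem}

{\em Proof.} (i) Let $g\le C(1+\Phi)$ with $\Phi$ fast. By \eqref{eq-taylor}, for all large $r$,
$$
A\chi_r(\Phi)\le-c_1n\one\{\Phi\ge2r\}+C_1n/r,
$$
with $c_1,C_1$ independent of $r$. Choose $K\ge1$ so that $AL-Kc_1n\le-cn$ in all states, and then $r$ so that $KC_1/r\le c/2$. Put $L'=L+K\chi_r(\Phi)$. If $\Phi\ge2r$, then $AL'\le-cn/2$. If $\Phi<2r$, then $g\le\ell:=C(1+2r)$ and $L\ge L'-2Kr$, so $AL'\le-cn/2$ as soon as $L'\ge\ell'+2Kr$. Hence $(L')^+$ is fast, and it dominates $L$.

(ii) If $L$ is itself fast, the construction in (i) gives a fast function that dominates $L+\Phi-2r$. This handles sums. The other claims are immediate.

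(iii) Fix $\epsilon\in(0,1)$, and let $\eta$ be a small multiple of $\epsilon$. If $g-\eta n\le\ell$ and $L\ge\epsilon n$, then for large $n$ we have $g\le2\eta n$, $L>C(1+g)$ and $AL\le-c\epsilon n/2$. Apply (i) to $g-\eta n$ and $L-\epsilon n$. $\Box$

\subsection{A moment criterion}

We do not yet know that stationary distributions exist, so we use time averages. Fix an initial state, and for $f\ge0$ put $\bE f=\limsup_{t\to\infty}t^{-1}\int_0^t\E f(r)\,dr$, where $f(r)$ is the value of $f$ at time $r$. By Dynkin's formula, stopped after finitely many jumps, and monotone convergence,
\begin{equation}\label{eq-compare}
G,f_1,f_2\ge0,\quad AG\le f_2-f_1\qquad\Longrightarrow\qquad\bE f_1\le\bE f_2 .
\end{equation}
We say that $f$ {\em has order} $a$ if $\bE\exp(cf^+/a)\le C$. Sums of functions of order $a$ have order $a$. For an irreducible positive recurrent chain, Fatou's lemma turns this into the same bound in steady state.

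\begin{lem}\label{lem-moments}
(i) A collapsed function has order $1$.

(ii) Let $a\ge\sqrt n$ and $0<\delta\le a$. Let $\tau\ge0$ have order $a$, and let $L$ be regular. Suppose that $AL\le-\delta$ when $L>\tau$, and $AL\le C\tau$ when $0<L\le\tau$. Then $L$ has order $a^2/\delta$.

(iii) With $a,\tau$ as in (ii), a regular $L$ with $AL\le-cL+C\tau$ has order $a$.
\end{lem}

{\em Proof.} (i) For fast $\Phi$ and a small constant $\theta>0$, \eqref{eq-taylor} gives $Ae^{\theta\Phi}\le-cne^{\theta\Phi}+Cn$. Apply \eqref{eq-compare}.

(ii) Let $\theta=\epsilon\delta/a^2$ with a small constant $\epsilon$, and $F(t)=e^{\theta t^+}-1-\theta t^+$. By \eqref{eq-taylor},
$$
\theta^{-1}AF(L)\le-\delta(e^{\theta L^+}-1)+(e^{\theta\tau}-1)(C\tau+\delta)+Cn\theta e^{\theta L^+}.
$$
Here $Cn\theta\le\delta/2$. The middle term is at most $\epsilon\delta(\tau/a)(C\tau/a+1)e^{\epsilon\tau/a}$, whose average is at most $C\delta$. So \eqref{eq-compare} gives $\bE e^{\theta L^+}\le C$.

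(iii) Apply (ii) with $\delta=a$, and with a large multiple of $\tau+a$ in place of $\tau$. $\Box$

\section{Proof of Theorem~\ref{th-main}}
\label{sec-main}

\subsection{Basic identities}

For a vertex $p$ write $\mu_p=\mu_{e(p)}$, $\psi_p=\psi_{e(p)}$ and $\phi_p=\Psi_{e(p)}-\psi_pn$. We apply Section~\ref{sec-criterion} with $N=\sum_p(|\phi_p|+U_p)$. The balance equations for types $i$ and pools $j$ are
\begin{equation}\label{eq-balance}
x_i=Q_i+\phi_i+\sum_{k\in\cc(i)}\phi_k,\qquad
\Delta\one\{j=J\}=Z_j+\phi_j+\sum_{k\in\cc(j)}\phi_k .
\end{equation}
Let $y_p$ be the sum of $x_i$ over the types in $\cd(p)\cup\{p\}$. Define recursively
$$
D_p=R_p-\sum_{k\in\cc(p)}D_k .
$$
Thus $D_i$ is the number of idle servers minus the number of waiting customers in $\cd(i)$. For a pool the signs are reversed. All these functions are regular. Induction from the leaves gives
\begin{equation}\label{eq-y}
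y_i=\phi_i+Q_i-D_i,\qquad \Delta\one\{j=J\}-y_j=\phi_j+Z_j-D_j,
\end{equation}
and the definition of the rates gives
\begin{equation}\label{eq-Ay}
Ay_i=-\mu_i\phi_i-\sum_{w\in\cd(i)}\mu_w\phi_w,\qquad Ay_j=-\sum_{w\in\cd(j)}\mu_w\phi_w .
\end{equation}

Suppose that the discipline gives priority at $p$, and $R_p>\kappa$. Then $R_p>0$ and $U_p=0$ both before and after the next transition, and no service starts in $e(p)$. Therefore
\begin{equation}\label{eq-priority}
A(\phi_p+U_p)\le-\mu_p\Psi_{e(p)} .
\end{equation}
For a type $i$, combine this with \eqref{eq-y}, \eqref{eq-Ay} and the bound $\phi_k\le\sum_{w\in\cc(k)}|\phi_w|$ for $k\in\cc(i)$. We get
\begin{equation}\label{eq-Di}
AD_i\le-\mu_i\psi_in+C\sum_{k\in\cc(i)}\sum_{w\in\cd(k)}|\phi_w| .
\end{equation}
For a pool $j$, we have $\phi_j\ge-\sum_{k\in\cc(j)}\phi_k$ because $Z_j=0$. Hence
\begin{equation}\label{eq-Dj}
AD_j\le-\mu_j\psi_jn+C\sum_{w\in\cd(j)}|\phi_w| .
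\end{equation}
Under an admissible discipline, \eqref{eq-Di} also holds for $i\in\ci_1$ if $R_i>\kappa$ and $Q^*>\kappa$.

Since the graph is a tree, there are unique $\nu_i,\alpha_j>0$ with $\nu_i\mu_{ij}=\alpha_j$ for all activities and $\alpha_J=1$. The {\em workload} $W=\nu\cdot x$ satisfies $W\ge-Cn$ and
\begin{equation}\label{eq-W}
AW=-\sum_j\alpha_j\sum_i(\Psi_{ij}-\psi_{ij}n)=\sum_j\alpha_jZ_j-\Delta .
\end{equation}

\subsection{The branches of the tree}

\begin{lem}\label{lem-branch}
Suppose that the discipline gives priority at $p$ and at all its descendants. Then for each $w\in\cd(p)$, the function $U_w$ is collapsed, and $|\phi_w|$ is negligible and has order $\sqrt n$. This holds for every $\Delta\in(0,\psi^*n]$.
\end{lem}

{\em Proof.} We use induction from the leaves, where there is nothing to prove. Assume the claim for the children of $p$. In this proof $k$ ranges over $\cc(p)$. Put
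$$
u=\sum_k\sum_{w\in\cd(k)}U_w,\qquad g=u+\sum_k\sum_{w\in\cd(k)}|\phi_w| .
$$
Then $u$ is collapsed, $g$ is negligible and has order $\sqrt n$, and $|D_p-R_p|\le u$.

{\em Step 1: if $p$ is a pool, each $|\phi_k|$ is negligible.} By \eqref{eq-y} and \eqref{eq-Ay},
\begin{equation}\label{eq-child}
y_k=\phi_k+Q_k+O(g),\qquad Ay_k=-\mu_k\phi_k+O(g).
\end{equation}
So $A(-y_k)\le-\mu_k(-y_k)+Cg$, and $y_k^-$ is negligible by Lemma~\ref{lem-extend}(iii). Let $g_1=g+\sum_ky_k^-$, let $\gamma$ be the smallest service rate, and put
$$
\omega=\sum_ky_k/\mu_k,\qquad H=\gamma\omega-\sum_k\phi_k .
$$
By \eqref{eq-child},
\begin{equation}\label{eq-H}
H=R_p-\sum_k(1-\gamma/\mu_k)y_k+O(g),\qquad A\omega=-\sum_k\phi_k+O(g)=H-\gamma\omega+O(g).
\end{equation}
In particular $H\le R_p+Cg_1$. So $H>C(1+g_1)$, with $C$ large enough, forces $R_p>\kappa$. In that case $Z_p=0$, and \eqref{eq-balance} gives $-\sum_k\phi_k\le\Psi_{e(p)}-\psi_pn$. Moreover, $-\sum_k\phi_k$ differs from $\phi_p+Z_p$ by a constant. By \eqref{eq-priority},
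$$
AH\le\gamma(\Psi_{e(p)}-\psi_pn)-\mu_p\Psi_{e(p)}+Cg\le-\gamma\psi_pn+Cg .
$$
Lemma~\ref{lem-extend}(iii) shows that $H$ is negligible. The same lemma and the second relation in \eqref{eq-H} then show that $\omega$ is negligible. Since $y_k\le C(\omega^++g_1)$, each $|y_k|$ is negligible. So is $R_p$, by the first relation in \eqref{eq-H}, and then so is $|\phi_k|$, by \eqref{eq-child}.

{\em Step 2: $R_p$ is collapsed.} By \eqref{eq-Di}, or by \eqref{eq-Dj} and Step 1, there are a negligible $g_2\ge0$ and $c_2>0$ such that $AD_p\le-c_2n+g_2$ when $R_p>\kappa$. The function $u+(g_2-c_2n/4)^+$ is collapsed. If it is at most $\ell$ and $D_p\ge\ell+\kappa+1$, then $R_p>\kappa$, and $AD_p\le-c_2n/2$ for large $n$. By Lemma~\ref{lem-extend}(i), $D_p$ is collapsed, and so is $R_p\le D_p+u$.

{\em Step 3: the occupancies.} If $p$ is a type, then $|\phi_k|\le Z_k+g$ by \eqref{eq-balance}, so $|\phi_k|$ is negligible and has order $\sqrt n$. If $p$ is a pool, then $Ay_k=-\mu_ky_k+O(Q_k+g)$ by \eqref{eq-child}. Lemma~\ref{lem-moments}(iii), applied to $\pm y_k$, shows that $|y_k|$ has order $\sqrt n$. Hence so does $|\phi_k|$. $\Box$

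\subsection{The types served by the root pool}

For the rest of this section the discipline is admissible and $i$ ranges over $\ci_1$. Call a vertex {\em deep} if its distance from $J$ is at least $3$. Put
$$
u=\sum_{w\text{ deep}}U_w,\qquad g=u+\sum_{w\text{ deep}}|\phi_w|,\qquad
a=\sqrt n+\Delta,\qquad \tau_0=\Delta+\sqrt n(1+u)+g .
$$
By Lemma~\ref{lem-branch}, applied to the pools at distance $2$ from $J$, the function $u$ is collapsed, $g$ is negligible, and $\tau_0$ has order $a$. Let
$$
V=\sum_iy_i^-,\qquad R=\sum_iR_i,\qquad Z=\sum_jZ_j .
$$
Then $V\le Cn$, $\sum_i|D_i-R_i|\le u$, and $D_i^+,R\le Z\le Cn$. Summing \eqref{eq-y} and using \eqref{eq-balance} at $J$ gives
\begin{equation}\label{eq-core}
\sum_i(y_i+D_i)+Z_J=Q^*+\Delta .
\end{equation}
Let $\beta\in(0,1]$ be the ratio of the smallest service rate to the largest. For $j\in\cc(i)$ we have $\phi_j=-Z_j+O(g)$, and $\phi_i\le y_i+R_i+u$. So \eqref{eq-Ay} yields
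\begin{equation}\label{eq-minus-y}
\mu_i^{-1}A(-y_i)\le y_i+(1-\beta)R_i+Cg .
\end{equation}

\begin{lem}\label{lem-core}
There is a function $G\ge0$ and a universal $K$ such that $V\le C(G+\sqrt n)$, $G\le Cn$, and $\tilde G=Ge^{-KW/n}$ has order $a$.
\end{lem}

{\em Proof.} Let $f=\chi_{\sqrt n}$, $m=|\ci_1|$ and $\epsilon=1/(2\max_i\mu_i)$. Define
$$
P=\sum_if(D_i)-\sum_if(-y_i)-\Delta-(2m+1)\sqrt n,\qquad
G=\sum_i\mu_i^{-1}f(-y_i)+\epsilon f(P).
$$
Then $G$ is regular, $G\le Cn$, and
\begin{equation}\label{eq-G-size}
G\le C(V+R+u),\qquad V\le C(G+\sqrt n),\qquad R\le C(G+\tau_0).
\end{equation}
We claim that in all states
\begin{equation}\label{eq-AG}
AG\le-cG+C_2GZ/n+C\tau_0 .
\end{equation}
If $u>\sqrt n/2$, then $\tau_0\ge n/2$ and the claim is trivial. So let $u\le\sqrt n/2$.

As a function of $(y_i,D_i)$, $G$ has second derivatives $O(1/\sqrt n)$. With $\theta=f'(P)\in[0,1]$, \eqref{eq-taylor} gives $AG\le(1-\theta)E_0+\theta E_1+C\sqrt n$, where
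$$
E_0=\sum_i\mu_i^{-1}f'(-y_i)A(-y_i),\qquad
E_1=\sum_i(\mu_i^{-1}-\epsilon)f'(-y_i)A(-y_i)+\epsilon\sum_if'(D_i)AD_i .
$$
Since $f'(-y_i)y_i\le-y_i^-+2\sqrt n$, \eqref{eq-minus-y} implies
\begin{equation}\label{eq-term}
\mu_i^{-1}f'(-y_i)A(-y_i)\le-y_i^-+(1-\beta)R_i+C\tau_0 .
\end{equation}

If $\theta<1$, then $P<2\sqrt n$, so $R\le V+C\tau_0$. By \eqref{eq-term},
$$
E_0\le-V+(1-\beta)R+C\tau_0\le-(\beta/2)(V+R)+C\tau_0 .
$$

If $\theta>0$, then $P>\sqrt n$. We have $\sum_if(D_i)\le\sum_iD_i+u$ and $f(-y_i)\ge-y_i-2\sqrt n$, so \eqref{eq-core} gives $Q^*\ge P>\kappa$. Also, $f'(D_i)>0$ implies $R_i>\sqrt n/2>\kappa$. Thus \eqref{eq-Di} applies to every non-zero term of the last sum in $E_1$. Together with \eqref{eq-term}, it gives
$$
E_1\le-V/2+\sum_i\big[R_i-c_1nf'(D_i)\big]+C\tau_0 .
$$
If $f'(D_i)<1$, then $R_i\le3\sqrt n$. Otherwise the bracket equals $R_i-c_1n\le-R_i+R_i^2/(c_1n)$. So $E_1\le-V/2-R+CR^2/n+C\tau_0$.

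Altogether, $AG\le-c(V+R)+CR^2/n+C\tau_0$. By \eqref{eq-G-size} and $R\le Z\le Cn$, we have $R^2/n\le CGZ/n+C\tau_0$. This proves \eqref{eq-AG}.

The term $C_2GZ/n$ is removed by the factor $e^{-KW/n}$, since idleness makes the workload grow. Take $K=C_2/\min_j\alpha_j$. As $G\le Cn$ and $W\ge-Cn$, the function $\tilde G$ is regular. In a transition with increments $dG$ and $dW$, it changes by $e^{-KW/n}[dG-KG\,dW/n+O(1/n)]$. By \eqref{eq-W} and \eqref{eq-AG},
$$
A\tilde G\le e^{-KW/n}\big[-cG+C\tau_0+KG\Delta/n\big]\le-c\tilde G+C\tau_0 .
$$
Apply Lemma~\ref{lem-moments}(iii). $\Box$

\subsection{The workload}

Let $q(t)=\sqrt{n^2+(t^+)^2}-n$. Then $0\le q(t)\le t^+$, $0\le q''\le1/n$, and $(t^+\wedge n)/(2n)\le q'(t)\le(t^+\wedge n)/n$. For any fast $\Phi$, \eqref{eq-taylor} gives
\begin{equation}\label{eq-corrector}
Aq(\Phi)\le-c\,\Theta+C,\qquad\text{where }\ \Theta=1+\Phi\wedge n .
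\end{equation}

{\em Proof of Theorem~\ref{th-main}.} Choose a fast $\Phi$ with $u+(g-\eta n)^+\le C(1+\Phi)$, where $\eta$ is a small universal constant. By \eqref{eq-Di} and the bound $AD_i\le Cn$,
$$
AD_i\le-cn+C\Theta\qquad\text{if } R_i>\kappa,\ Q^*>\kappa .
$$
Also $|D_i^+-R_i|\le C\Theta$, and the deep pools have at most $C\Theta$ idle servers. Put
$$
L=W+K_1\sum_iq(D_i)+K_2q(\Phi).
$$

Suppose $Q^*>\kappa$. Then $Z_J=0$, so $AW\le-\Delta+CR+C\Theta$. If $R_i>\kappa$, then $Aq(D_i)\le-cD_i^++C\Theta$, because $D_i\le Cn$. If $R_i\le\kappa$, then $Aq(D_i)\le C(D_i^++1)\le C\Theta$. In both cases $Aq(D_i)\le-cR_i+C\Theta$. Choosing first $K_1$ and then $K_2$ large, we obtain from \eqref{eq-corrector} a universal $\Delta_0$ such that
$$
AL\le-\Delta+\Delta_0/2\le-\Delta/2\qquad\text{for }\Delta\ge\Delta_0 .
$$

Suppose $Q^*\le\kappa$. Then \eqref{eq-core} gives $\sum_iy_i^++R+Z_J\le V+\Delta+\kappa+u$. Since $\|x\|\le\sum_i|y_i|+Cg$ and $AL\le C(1+Z)$, both $L$ and $AL$ are at most $C(V+\tau_0+\Phi)$. If $u\le n$, the system holds at most $Cn$ customers, so $W\le Cn$ and $G\le C\tilde G$. If $u>n$, then $G\le Cu$. Hence $L$ and $AL$ are both at most
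$$
\tau=C(\tilde G+\tau_0+\Phi),
$$
which has order $a$.

By Lemma~\ref{lem-moments}(ii) with $\delta=\Delta/2$, the function $L$ has order $a^2/\Delta$. So does $W\le L$. Next, $G\le C(\tilde G+W^+)$, as one sees by treating the cases $W\le n$ and $W>n$ separately. So $V$ has order $a^2/\Delta$. The negative part of every coordinate of $x$ is at most $V+Cg$, and $W$ has positive coefficients. Therefore $\|x\|\le C(W^++V+g)$ has order $a^2/\Delta$, which is at most $2\sqrt n(b+1/b)$.

In particular $\bE\|x\|<\infty$, so some finite set of states has a positive upper time average. The chain is thus positive recurrent, and the bound holds in steady state. $\Box$

\section{Proofs of Theorems~\ref{th-lap} and~\ref{th-rate}}
\label{sec-lap}

In this section the discipline is LAP, $u$ is as in Theorem~\ref{th-lap}, and $x'=(x_i,\,i\ne I)$.

\subsection{Moment bounds}

{\em Proof of Theorem~\ref{th-lap}.} Apply Lemma~\ref{lem-branch} at $I$ and at $J$. It shows that $u\le C(1+\Phi)$ for a fast $\Phi$, which gives the first bound. It also shows that $|\phi_w|$ has order $\sqrt n$ for $w\ne I,J$. Hence so does $\|x'\|$.

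Write $s=s(x)$. Then $s=\mu_{IJ}W+O(\|x'\|)$ and $\sum_iQ_i-\sum_jZ_j=s-\Delta$. Since $Q_IZ_J=0$,
\begin{equation}\label{eq-ZJ}
\Delta-Z_J=\Delta\wedge(s+\vartheta),\qquad\text{where } |\vartheta|\le u .
\end{equation}
By \eqref{eq-W}, $A(-W)\le s+u\le-\mu_{IJ}(-W)+C(\|x'\|+u)$. So $W^-$ has order $\sqrt n$.

Let $L=W+Kq(\Phi)$. For large $K$, \eqref{eq-W} and \eqref{eq-corrector} give $AL\le-(\Delta-Z_J)+C_3$. Let $\tau$ be a large multiple of $\sqrt n+\|x'\|+\Phi+W^-$. Then $AL\le C\tau$ in all states, and $L>\tau$ implies $s-u\ge\sqrt n$. So, if $\Delta\wedge\sqrt n\ge2C_3$, Lemma~\ref{lem-moments}(ii) applies with $a=\sqrt n$ and $\delta=(\Delta\wedge\sqrt n)/2$. It shows that $W$, and hence $\|x\|$, has order $\sqrt n(1+1/b)$.

Finally, $s^-$ has order $\sqrt n$. So does $s^+\wedge\Delta$: use $\Delta\le\sqrt n$ if $b\le1$, and the bound just proved if $b>1$. By \eqref{eq-ZJ} and \eqref{eq-balance}, $|\phi_J|$ has order $\sqrt n$. $\Box$

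\subsection{The diffusion}

Solving \eqref{eq-varphi} as in \eqref{eq-y}, we find $\varphi_{e(i)}=y_i$ for $i\ne I$, $\varphi_{e(j)}=-y_j$ for $j\ne J$, and $\varphi_{IJ}=s\wedge b-y_J$. Hence
\begin{equation}\label{eq-v}
v(x)=-Mx-\mu_{IJ}(s\wedge b)\,\ee_I,\qquad \nu\cdot Mx=0,\qquad \nu\cdot v(x)=-(s\wedge b).
\end{equation}
Here $Mx$ depends only on $x'$, and $(Mx)'=M'x'$ for a triangular matrix $M'$ with diagonal entries $\mu_i$, $i\ne I$. Comparing with \eqref{eq-y} and \eqref{eq-ZJ} gives
\begin{equation}\label{eq-drift-error}
A\hat X=v(\hat X)+O(u/\sqrt n).
\end{equation}
Let $\cl=v\cdot\nabla+\sum_i\lambda_i\partial_i^2$ and $b_1=b\wedge1$. Let $Y^x$ be the solution of \eqref{eq-sde} started at $x$, with the same Brownian motions for all $x$.

\begin{lem}\label{lem-diffusion}
The process $Y$ has a unique stationary distribution. It has a finite second moment, and $\E|Y(\infty)|\le C/b_1$. Moreover,
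\begin{equation}\label{eq-coupling}
\int_0^\infty\E|Y^x(t)-Y^z(t)|\,dt\le\frac C{b_1}(1+|x|+|z|)\,|x-z| .
\end{equation}
\end{lem}

{\em Proof.} {\em Step 1: a Lyapunov function.} Let $S$ be the positive definite solution of $SM'+(M')^{\top}S=\mathrm{Id}$. Put $\rho=(1+x'\cdot Sx')^{1/2}$ and $w=\nu\cdot x$. Then $\cl\rho\le C-c\rho$ and $|s-\mu_{IJ}w|\le C\rho$. Choose $K\ge2$ so that $|w|\ge K\rho/2$ implies $s\,\mathrm{sign}(w)\ge1$. Let
$$
F=\log\big(e^w+e^{-w}+e^{K\rho}\big),\qquad (p_1,p_2,p_3)=e^{-F}\big(e^w,e^{-w},e^{K\rho}\big).
$$
The second-order terms in $\cl F$ are $O(p_1p_2+p_3)$, and $p_1p_2\le p_3$. Therefore
$$
\cl F\le-(p_1-p_2)(s\wedge b)+p_3(C-c\rho).
$$
If $|w|\ge K\rho/2$, the first term is at most $-b_1(p_1+p_2)\tanh1$. Otherwise $p_1+p_2\le2e^{-K\rho/2}p_3$ and $|s|\le C\rho$, so it is at most $-b_1(p_1+p_2)+Cp_3$. In both cases
$$
\cl F\le-cb_1+Ce^{-F}\one\{\rho\le C\}.
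$$
For $\tilde F=F-e^{-F/2}$ we have
$$
\cl\tilde F=\big(1+\tfrac12e^{-F/2}\big)\cl F-\tfrac14e^{-F/2}\sum_i\lambda_i(\partial_iF)^2 .
$$
On $\{\rho\le C\}$, $|\nabla F|\to|\nu|$ as $|x|\to\infty$. Hence, for a ball $\cb$ of universal radius,
\begin{equation}\label{eq-LF}
\cl\tilde F\le-cb_1+C\one_{\cb} .
\end{equation}
Also $c(1+|x|)\le\tilde F\le C(1+|x|)$ and $|\nabla\tilde F|\le C$. It follows that $\cl\tilde F^2\le-cb_1\tilde F+C$ and $\cl\tilde F^3\le-cb_1\tilde F^2+C\tilde F$. So the time averages of the laws of the Feller process $Y$ are tight, and any limit point is a stationary distribution with the stated moments. Uniqueness will follow from \eqref{eq-coupling}.

{\em Step 2: contraction.} Let $d=Y^z-Y^x$, and fix $\gamma>0$ smaller than half of every service rate. By \eqref{eq-v}, the coordinates other than $I$ satisfy $|d'(t)|\le Ce^{-2\gamma t}|d(0)|$, and
$$
(d/dt)\,d_I=-\mu_{IJ}\theta(t)\,d_I+O(|d'|).
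$$
Here $\theta(t)\in[0,1]$ is a difference quotient of the function $s\wedge b$, and it equals $1$ when $s(Y^x)$ and $s(Y^z)$ are both below $b$. Variation of constants gives $|d(t)|\le C|d(0)|\exp(-\gamma\int_0^t\theta)$.

Let $\ell^x(t)=\int_0^t\one\{s(Y^x(r))<b\}\,dr$. By Fatou's lemma, $\liminf_{z\to x}\int_0^t\theta\ge\ell^x(t)$. So the Lipschitz map $x\mapsto Y^x(t)$ has pointwise Lipschitz constant at most $Ce^{-\gamma\ell^x(t)}$ at $x$. After integrating along the segment from $x$ to $z$, it suffices to show that, uniformly in $T$,
$$
k_T(x):=\E\int_0^Te^{-\gamma\ell^x(t)}dt\le C(1+|x|)/b_1 .
$$

{\em Step 3: time spent below $b$.} By \eqref{eq-LF}, the mean hitting time of $\cb$ is at most $C(1+|x|)/b_1$. So $k_T(x)\le C(1+|x|)/b_1+\sup_{\cb}k_T$.

For $x\in\cb$ we have $\PP\{\ell^x(1)\ge1/2\}\ge c$. Indeed, take a path that goes linearly from $x$ to $-\ee_I$ in time $1/2$ and then stays there. The driving path that produces it in \eqref{eq-sde} has a universally bounded derivative. By the Cameron-Martin formula, the Brownian motion stays close to that driving path with probability at least $c$. Gronwall's inequality then keeps $s(Y^x)$ negative on $[1/2,1]$.

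The Markov property now gives, for $x\in\cb$,
$$
k_T(x)\le1+\E\big[e^{-\gamma\ell^x(1)}k_T(Y^x(1))\big]\le C/b_1+(1-c)\sup_{\cb}k_T .
$$
Thus $\sup_{\cb}k_T\le C/b_1$. $\Box$

\subsection{Generator comparison}

We use two facts from elliptic theory. The first is solvability of the Dirichlet problem in a ball, with the interior Schauder estimate \cite[Theorems 6.13 and 6.2]{GT}. For an operator with uniformly elliptic, H\"older continuous coefficients, continuous boundary data and a H\"older right-hand side, there is a classical solution. Its $C^{2,1/2}$ norm on a smaller ball is bounded by a constant times the sum of its supremum and the $C^{0,1/2}$ norm of the right-hand side.

The second is that $(1-\sum_i\partial_i^2)^{-1}$ maps the Zygmund space $\Lambda^1$, which contains the bounded Lipschitz functions, boundedly into $\Lambda^3$ \cite[Chapter V, Section 4]{Stein}. Second derivatives of a function in $\Lambda^3$ have symmetric second differences $O(|\xi|)$ at step $\xi$. By a linear change of variables, the same holds for $1-\sum_i\lambda_i\partial_i^2$.

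\begin{lem}\label{lem-poisson}
Let $h$ be $1$-Lipschitz and $\bar h=\E h(Y(\infty))$. There is $f\in C^2$ with $\cl f=\bar h-h$ and $|\nabla f(x)|\le K(x):=C(1+|x|)/b_1$, such that for $0<\varepsilon\le1$ and all $i,x$,
\begin{align}
|f(x\pm\varepsilon\ee_i)-f(x)\mp\varepsilon\partial_if(x)|&\le C\varepsilon^2K(x)(1+|v(x)|),\label{eq-first}\\
|f(x+\varepsilon\ee_i)+f(x-\varepsilon\ee_i)-2f(x)-\varepsilon^2\partial_i^2f(x)|&\le C\varepsilon^3K(x)(1+|v(x)|)^2 .\label{eq-second}
\end{align}
\end{lem}

{\em Proof.} Put $f(x)=\int_0^\infty[\E h(Y^x(t))-\bar h]\,dt$. By Lemma~\ref{lem-diffusion}, the integral converges absolutely, and $f$ is locally Lipschitz with the stated gradient bound. By the Markov property, $f(Y(t))+\int_0^t(h(Y)-\bar h)$ is a martingale. Optional stopping shows that on each ball $f$ equals the classical solution of $\cl f=\bar h-h$ with the same boundary values.

Fix $x$, and let $r=1/(1+|v(x)|)$ and $K=K(x)$. For $|\xi|\le2$, the function $\tilde f(\xi)=[f(x+r\xi)-f(x)]/(rK)$ is bounded by $C$ and solves
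$$
\sum_i\lambda_i\partial_i^2\tilde f+r\,v(x+r\xi)\cdot\nabla\tilde f=r\,[\bar h-h(x+r\xi)]/K .
$$
The coefficients and the right-hand side are bounded and Lipschitz with universal constants; here we use $|\bar h-h(z)|\le|z|+C/b_1$. By the Schauder estimate, the $C^{2,1/2}$ norm of $\tilde f$ on $\{|\xi|\le3/2\}$ is at most $C$. The equation then shows that $\sum_i\lambda_i\partial_i^2\tilde f$ is Lipschitz there. Multiply $\tilde f$ by a smooth cutoff that is supported in this ball and equals $1$ on the unit ball. The second fact above gives
$$
|\partial_i^2\tilde f(\xi)+\partial_i^2\tilde f(-\xi)-2\partial_i^2\tilde f(0)|\le C|\xi|,\qquad|\xi|\le1 .
$$
For $\varepsilon\le r$, Taylor's formula with integral remainder now yields \eqref{eq-first} and \eqref{eq-second}. For $\varepsilon>r$, they follow from the gradient bound and $|\partial_i^2f(x)|\le CK/r$. $\Box$

\medskip
{\em Proof of Theorem~\ref{th-rate}.} Let $\varepsilon=n^{-1/2}$ and $\tilde v=A\hat X$, and take $h$ and $f$ as in Lemma~\ref{lem-poisson}. Type $i$ departs at rate $\lambda_in-\sqrt n\,\tilde v_i$. So, at $\hat X=x$,
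$$
Af(\hat X)=\sum_i\lambda_in\big[f(x+\varepsilon\ee_i)+f(x-\varepsilon\ee_i)-2f(x)\big]+\sum_i\sqrt n\,\tilde v_i\big[f(x)-f(x-\varepsilon\ee_i)\big].
$$
By \eqref{eq-drift-error} and Lemma~\ref{lem-poisson},
$$
|Af(\hat X)-\cl f(\hat X)|\le C\varepsilon K(\hat X)\big[(1+|v(\hat X)|)^2+u\big].
$$
In steady state $\E Af(\hat X)=0$, because $f(\hat X)$ is integrable and the rates are bounded. By Theorem~\ref{th-lap} and \eqref{eq-drift-error}, each moment of $u$ and of $|v(\hat X)|$ is universally bounded, and $\E K(\hat X)^2\le Cb_1^{-4}$. The Cauchy-Schwarz inequality gives
$$
|\E h(\hat X(\infty))-\bar h|=|\E\cl f(\hat X(\infty))|\le C\varepsilon b_1^{-2}.
$$
This is the upper bound.

For the lower bound, note that $\hat X_I$ takes values in a lattice $x^0+\varepsilon\mathbb Z$. The function $h(x)=\frac{\varepsilon}{2\pi}\cos(2\pi(x_I-x^0)/\varepsilon)$ is $1$-Lipschitz, and $h(\hat X)=\varepsilon/(2\pi)$. From $\E\cl h(Y(\infty))=0$ we obtain
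$$
|\bar h|\le C\varepsilon^2\,\E|v(Y(\infty))|\le C\varepsilon^2(1+d_W),
$$
where $d_W$ is the distance in the theorem. So $d_W\ge\varepsilon/(2\pi)-C\varepsilon^2(1+d_W)$, which gives $d_W\ge c\varepsilon$ for large $n$. $\Box$

\section{Proof of Theorem~\ref{th-converse}}
\label{sec-converse}

The positive assertions follow from Theorem~\ref{th-main} and examples (b) and (c), after a suitable choice of the root. For the negative ones, suppose that along some sequence $n\to\infty$ the stationary distributions exist and $\hat X(\infty)$ is tight.

Apply $\E AF=0$ to the bounded function $F=W\wedge k$, and let $k\to\infty$. By \eqref{eq-W} and bounded convergence,
\begin{equation}\label{eq-idle}
\sum_j\alpha_j\E Z_j(\infty)=\Delta .
\end{equation}
Since $\sum_iQ_i=s(x)-\Delta+\sum_jZ_j$, it follows from \eqref{eq-y} that $N(\infty)/\sqrt n$ is tight.

\medskip
{\em Proof of (i).} If the order is not a leaf order, some activity $(ij)$ precedes both an activity $(ij')$ and an activity $(i'j)$. The assignment to $(ij)$ exhausts either type $i$ or pool $j$. So $\Psi_{ij'}\Psi_{i'j}=0$ in every state, and $N\ge\psi_*n$. This contradicts the tightness of $N(\infty)/\sqrt n$. $\Box$

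\medskip
{\em Proof of (ii).} The idea is to move the queue back and forth between two types, in such a way that idleness is created in each cycle.

{\em Step 1: the discipline.} Two non-leaf pools at minimal distance have a common neighbor. So the tree contains a path $1,j_1,0,j_2,2$, where $0,1,2$ are types. Take
$$
\mu_{1j_1}=1/100,\qquad\mu_{0j_1}=2,\qquad\mu_{0j_2}=1,\qquad\mu_{2j_2}=2 .
$$
The other rates are arbitrary. For $k=1,2$, let {\em mode} $k$ be non-preemptive LAP with root $(kj_k)$, and let $M_k$ be the corresponding matrix in \eqref{eq-v}. The discipline changes mode after every $\lceil T\sum_i\Lambda_i\rceil$ arrivals.

To choose $T$, note first that $e^{-tM_k}x\to(\nu\cdot x/\nu_k)\ee_k$ as $t\to\infty$, by \eqref{eq-v}. Next, consider $x(t)=e^{-tM_1}\ee_2$. Only the coordinates $0,1,2$ are non-zero, and with $y=x_0+x_2$ they solve
$$
\dot x_2=-2x_2,\qquad\dot y=-2y-x_2,\qquad\dot x_1=y/100 .
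$$
So $y(t)=(1-t)e^{-2t}$ and $x_1\le1/200$. In particular $s(x(2))\le-e^{-4}+1/200<0$.

Let $\Pi(t)$, $0\le t\le2T$, be the fundamental matrix of $\dot x=-M_kx$, with $k=1$ on $[0,T)$ and $k=2$ on $[T,2T]$. The matrix $\Pi(2T)$ preserves $\nu\cdot x$, and it tends to the projection $x\mapsto(\nu\cdot x/\nu_2)\ee_2$ as $T\to\infty$. We can therefore fix $T>2$ with two properties:
\begin{itemize}
\item $\Pi(2T)$ has norm at most $1/2$ on the hyperplane $\{\nu\cdot x=0\}$;
\item it has a fixed vector $x^*$ so close to $\ee_2$ that $\nu\cdot x^*>0$ and $s(\Pi(t)x^*)$ is positive at $t=0$ and negative at $t=2$.
\end{itemize}
From now on $b\le1$ denotes the limiting value. Constants may depend on $T$, but not on $b$.

{\em Step 2: the limit process.} Consider the stationary processes. For mode $k$, Lemma~\ref{lem-branch} provides a fast $\Phi_k\le C(1+N)$ that dominates, up to constants, the function $u$ of Theorem~\ref{th-lap} for that mode. (The construction of $\Phi_k$ is valid in all non-idling states, and a change of root changes $N$ by $O(\Delta)$.) We have $A\Phi_k^2\le-cn\Phi_k+Cn$, so $\Phi_k^2/n+c\int\Phi_k-Ct$ is a supermartingale during mode $k$.

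Suppose that $N/\sqrt n$ is tight at the start of an interval spent in one mode. Then $\sup u/\sqrt n$ and $\int u$ over this interval are tight. By \eqref{eq-drift-error} and Gronwall's inequality, so are $\sup|\hat X|$ and $\sup N/\sqrt n$. The argument can thus be repeated on the next interval. It also shows that the martingale parts of the $\hat X_i$, which are orthogonal, have predictable quadratic variations tending to $2\lambda_it$.

By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, a subsequence of $\hat X(\cdot)$ converges to a process $Y$ that solves \eqref{eq-sde} with a mode-dependent Lipschitz drift. By \eqref{eq-v}, and allowing for the $O(b)$ change of centering, the drift in mode $k$ is
$$
-M_kx+O(b+s(x)^-).
$$
The modes alternate every $T$ time units, and $Y$ is stationary jointly with the phase of the cycle. Since $s(x)^-\le\sum_jZ_j$ before the limit, \eqref{eq-idle} and Fatou's lemma give $\E s(Y(t))^-\le Cb$.

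Move the time origin to the first start of mode $1$. Then the law of $Y$ is $2T$-periodic, and
\begin{equation}\label{eq-small}
\E\int_0^{2T}s(Y(t))^-dt\le Cb .
\end{equation}
By variation of constants, on $[0,2T]$,
\begin{equation}\label{eq-variation}
Y(t)=\Pi(t)Y(0)+\Xi(t)+\mathcal R(t),\qquad\E\sup_t|\mathcal R(t)|\le Cb .
\end{equation}
Here $\Xi$ is a centered Gaussian process, non-degenerate for $t>0$ and independent of $Y(0)$. Its law does not depend on $b$.

{\em Step 3: contradiction for small $b$.} Write $Y(0)=\xi x^*+\zeta$ with $\nu\cdot\zeta=0$. By \eqref{eq-variation}, in each cycle the $\zeta$-component is at least halved in norm and then perturbed by a vector of mean norm at most $C$. Iterating and using periodicity, we get $\E|\zeta|\le C$.

Now \eqref{eq-small} and \eqref{eq-variation} give $\E\int_0^{2T}[\xi\,s(\Pi(t)x^*)]^-dt\le C$. The continuous function $s(\Pi(t)x^*)$ takes both signs, so $\E|\xi|\le C$. Hence $|Y(0)|\le C$ with probability at least $1/2$. By non-degeneracy of $\Xi$,
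$$
c\le\E\int_0^{2T}s\big(\Pi(t)Y(0)+\Xi(t)\big)^-dt\le Cb,
$$
where the second inequality follows from \eqref{eq-small} and \eqref{eq-variation}. This is impossible for small $b$. $\Box$

\begin{rem}\label{rem-margin}
Consider non-preemptive LAP, and suppose that some pool $j$ is not adjacent to $I$. If the system is positive recurrent, then by Lemma~\ref{lem-branch} there is a universal integer $m$ with $\PP\{u(\infty)\le m\}\ge1/2$. From a state with $u\le m$, with probability at least $c$, the next $1/n$ time units contain exactly $m+1$ transitions, all of them service completions in pool $j$. After that $Z_j\ge1$. So $\E Z_j(\infty)\ge c$, and $\Delta\ge c$ by \eqref{eq-idle}. A margin bounded below by a positive constant is therefore necessary even for stability.
\end{rem}

\section{Discussion}
\label{sec-discussion}

The Lyapunov function of \cite{St-N} integrates a distance along fluid trajectories, and its second derivatives depend on how these trajectories cross the boundaries between domains. Our functions are assembled from linear forms, one vertex at a time, and no trajectories are involved. This is why the size of the tree, the absence of preemption and the size of the margin cause no additional difficulty. Lemma~\ref{lem-extend} uses nothing about queues, and it may be useful in other models with a hierarchy of priorities.

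Some questions remain open. The order $n^{-1/2}$ in Theorem~\ref{th-rate} is exact when $b$ is bounded away from $0$, but we have not shown that the factor $b^{-2}$ is sharp as $b\to0$. Theorem~\ref{th-converse}(i) concerns preemptive priorities, and we do not know which non-preemptive priority orders give tightness on a general tree. Finally, our results do not contain those of \cite{HAP1}. That paper allows an unbounded number of reassignments at one transition, treats all its policies on any tree when the rates depend only on the type, and estimates the speed of convergence to stationarity.

\end{document}
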